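\documentclass[12pt, a4paper]{amsart}
\usepackage[hmargin=30mm, vmargin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Boundary actions without local finiteness]{On boundary actions on cube complexes and buildings without local finiteness}
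\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a countable finite-dimensional CAT(0) cube complex. We prove that every acylindrical action of a countable group on $X$ induces a hyperfinite equivalence relation on the Roller boundary. The complex need not be hyperbolic or locally finite, and the action need not be proper or cocompact. The theorem applies to products of countable trees, for which Oyakawa had obtained this conclusion conditionally on an open problem about commuting Borel functions. It also applies to countable right-angled buildings of any thickness. In an appendix, we prove the analogous statement for the Gromov boundary of any countable hyperbolic building.
\end{abstract}

\maketitle

\section{Introduction}

When does a group acting on a non-positively curved complex induce a hyperfinite equivalence relation on the boundary? Huang, Sabok and Shinko (\cite{HSS20}) showed that it does for geometric actions on hyperbolic CAT(0) cube complexes, and Marquis (\cite{Mar19}) did so for cocompact chamber-free actions on locally finite hyperbolic buildings. Both proofs compare geodesic ray bundles with different base points.

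Much more is now known in the hyperbolic case. Hyperfiniteness holds for all hyperbolic groups (\cite{MS20}, see also \cite{NV25}), for curve graphs (\cite{PS21}), for acylindrical actions on trees (\cite{KEOSS24}), and for a suitable action of each acylindrically hyperbolic group (\cite{Oya24}).

In the presence of flats, a boundary point is approached along a sector rather than along a ray. Here Oyakawa proved hyperfiniteness on the Roller boundary for virtually special actions with finitely many orbits of hyperplanes (\cite{Oya26a}), and for acylindrical actions on products of \emph{uniformly locally finite} trees (\cite{Oya26b}). The second proof translates sectors in each coordinate direction and applies the theorem of Shinko, Weilacher and Yu on commuting bounded-to-one Borel functions (\cite{SWY26}). For trees of infinite valency these functions are only countable-to-one, and whether such functions generate a hyperfinite relation is a well-known problem (see \cite[Question~1.4]{SWY26}). Oyakawa points out in \cite[\S 3]{Oya26b} that a positive solution would remove his local finiteness assumption.

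We show that, for acylindrical actions, local finiteness can be removed unconditionally, and that this can be done in every finite-dimensional CAT(0) cube complex.

Throughout the paper, groups are countable, complexes have countably many cells, and buildings have finite rank. An action of a group $G$ on a complex is \emph{weakly acylindrical} if there are integers $R,N\geq 1$ such that any two vertices at distance at least $R$ are simultaneously fixed by at most $N$ elements of $G$. Acylindrical actions have this property, and so do free actions. We write $\partial X$ for the Roller boundary of a CAT(0) cube complex $X$ (see Section~\ref{section:prelim} for definitions).

\begin{thmintro}\label{thm:main}
Let $G$ act weakly acylindrically on a finite-dimensional CAT(0) cube complex $X$. Then the orbit equivalence relation of $G$ on $\partial X$ is hyperfinite.
\end{thmintro}

Some hypothesis on stabilisers is needed already for trees. Indeed, a free profinite action of a non-abelian free group is an action on the boundary of a tree, and it is not hyperfinite. Theorem~\ref{thm:main} follows from a more precise statement.

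\begin{thmintro}\label{thm:asdim}
In the situation of Theorem~\ref{thm:main}, let $D\geq 1$ bound the dimension of $X$. Then the orbit equivalence relation on $\partial X$ is generated by an increasing sequence of bounded degree Borel graphs, each of Borel asymptotic dimension less than $20^D$.
\end{thmintro}

The simplest higher rank case of Theorem~\ref{thm:main} is the one discussed above.

\begin{corintro}\label{cor:trees}
Every acylindrical action on a finite product of trees, of finite or infinite valency, is hyperfinite on the Roller boundary.
\end{corintro}

Theorem~\ref{thm:main} also applies to the deck action of the fundamental group of any finite-dimensional non-positively curved cube complex. An example with infinite vertex stabilisers is the action of Higman's group on its CAT(0) square complex, which is weakly acylindrical (\cite{Mart17}).

For a building $\Delta$, let $\mathcal{C}_1(\Delta)$ be the combinatorial bordification of Caprace and L\'ecureux (\cite{CL11}, see also \cite[\S 3]{Mar19}).

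\begin{thmintro}\label{thm:buildings}
Let $G$ be a group of automorphisms of a building $\Delta$, acting acylindrically on its Davis realisation.
\begin{enumerate}
\item If $\Delta$ is right-angled, the action of $G$ on $\mathcal{C}_1(\Delta)$ is hyperfinite.
\item If $\Delta$ is hyperbolic, the action of $G$ on the Gromov boundary of $\Delta$ is hyperfinite.
\end{enumerate}
\end{thmintro}

Part (1) is a consequence of Theorem~\ref{thm:main}. Part (2) removes local finiteness, cocompactness and freeness from the hyperfiniteness result of \cite{Mar19}. It has a separate and shorter proof, given in the appendix.

Here is the idea behind Theorem~\ref{thm:asdim}. We never follow a sector to infinity, since nothing controls the $G$-orbits that it meets. Instead, we take a ball of radius $m$ in a carefully chosen subgraph of a Cayley graph of $G$, and use only the part of the sector lying in the convex hull of its orbit points. This part may grow very slowly with $m$, or not at all. However, a counting argument shows that its vertices can be coloured invariantly with a number of colours that is only doubly exponential in $m$. This is few enough for a local algorithm to select a vertex almost independently of the base point.

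The use of Borel asymptotic dimension (\cite{CJMST23}) for boundary actions goes back to \cite{NV25}. The local algorithm is the colour reduction of \cite{CV86,GPS88}; see \cite{Ber23} for the role of such algorithms in descriptive combinatorics.

We do not solve the problem on commuting functions itself, and our hypothesis is stronger than the condition on stabilisers of rays in \cite[Theorem~1.1]{Oya26b}. We also do not settle the case of acylindrical actions on arbitrary hyperbolic spaces, or on locally infinite buildings of arbitrary type. Our argument uses that two sectors towards the same point meet inside the convex hull of their base points, and this fails in type $\widetilde{A}_2$.

\section{Preliminaries}\label{section:prelim}

\subsection{Borel equivalence relations}\label{subsection:borel}
Background for this subsection can be found in \cite{DJK94,JKL02}.

A countable Borel equivalence relation is {\bf hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. A countable Borel equivalence relation that Borel reduces to a hyperfinite one is hyperfinite. So is one that contains a hyperfinite Borel subrelation with finitely many classes in each of its own classes (\cite[Proposition~1.3]{JKL02}).

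A locally finite Borel graph has {\bf Borel asymptotic dimension} less than $n$ if, for every $r$, there is a Borel equivalence relation on its vertex set whose classes have uniformly bounded diameter, and such that each ball of radius $r$ meets at most $n$ classes.

\begin{theorem}[{\cite[Theorem~7.3]{CJMST23}}]\label{thm:union}
Let $\GG_1\subseteq\GG_2\subseteq\cdots$ be locally finite Borel graphs on a standard Borel space, each of finite Borel asymptotic dimension. Then the connectedness relation of $\bigcup_k\GG_k$ is hyperfinite.
\end{theorem}

In particular, Theorem~\ref{thm:asdim} implies Theorem~\ref{thm:main}. We shall also use that a Borel graph of maximal degree at most $n$ has a Borel proper colouring with $n+1$ colours (\cite[Proposition~4.6]{KST99}).

\subsection{Local choice of independent sets}
The following lemma is a weak form of a result of \cite{CV86,GPS88}. We include the proof.

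\begin{lemma}\label{lemma:local}
Let $\delta\geq 1$ and $n\geq 2$ be integers. Set $\varphi(m):=(2\lceil\log_2m\rceil+1)^{\delta}$ and $T:=\varphi(\varphi(\varphi(n)))+3$. To each finite graph of maximal degree at most $\delta$, properly coloured by $\{0,\dots,n-1\}$, one can assign a maximal independent set so that membership of a vertex $v$ depends only on the isomorphism type of the pointed coloured ball of radius $T$ about $v$.
\end{lemma}
\begin{proof}
Write the colours in binary. For each neighbour $w$ of $v$, record the first position $i$ at which the colours of $v$ and $w$ differ, together with the $i$-th digit of the colour of $v$. Take the set of these records as the new colour of $v$. The record that $w$ contributes to $v$ cannot be a record of $w$. Hence the new colouring is proper, and it has at most $\varphi(n)$ colours.

Do this three times. Then go through the remaining colours in order, selecting each vertex of the current colour that has no previously selected neighbour. There are at most $T$ steps in all, and at each step a vertex consults only its neighbours.
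\end{proof}

\subsection{CAT(0) cube complexes}
We refer to \cite{Rol98,BCGNW09} for the facts recalled here.

Let $X$ be a CAT(0) cube complex of dimension at most $D$, with vertex set $V$. Each hyperplane divides $V$ into two {\bf half-spaces}. The combinatorial distance $d(x,y)$ is the number of hyperplanes separating $x$ from $y$. Two hyperplanes {\bf cross} if all four intersections of their half-spaces are nonempty, and a family of pairwise crossing hyperplanes has at most $D$ elements. We write $\HH$ for the set of hyperplanes.

An {\bf orientation} is a choice of one half-space for each hyperplane such that any two chosen half-spaces meet. With the product topology, the orientations form a compact metrisable space $\overline{X}$. A vertex is identified with the orientation given by the half-spaces containing it, and any orientation that differs from a vertex on only finitely many hyperplanes is again a vertex. The {\bf Roller boundary} is the Borel set $\partial X:=\overline{X}\setminus V$.

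For a finite nonempty set $A\subseteq V$, let $\Conv(A)$ be the intersection of all half-spaces containing $A$. A vertex of $\Conv(A)$ is determined by its position relative to the hyperplanes that separate two points of $A$. Therefore
\begin{equation}\label{eq:hull}
|\Conv(A)|\leq 2^{|A|\diam A}.
\end{equation}
This estimate, which does not involve the valency of $X$, will be our substitute for local finiteness.

\subsection{Sectors}
Fix $\xi\in\partial X$. For $h\in\HH$, let $h^+$ be the half-space chosen by $\xi$ and let $h^-$ be its complement. We order $\HH$ by setting $h\leq h'$ if $h^+\supseteq h'^+$. For $x\in V$, put
$$P(x):=\{h\in\HH \ | \ x\in h^+\}\qquad\textrm{and}\qquad U(x):=\HH\setminus P(x).$$
Thus $P(x)$ is a lower set of $\HH$, and $U(x)$ is the infinite set of hyperplanes separating $x$ from $\xi$. We write $x\leq y$ if $P(x)\subseteq P(y)$, and call
$$Q(x,\xi):=\{y\in V \ | \ x\leq y\}$$
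the {\bf sector} from $x$ to $\xi$. A hyperplane $h$ is {\bf deep} if there are infinitely many $h'>h$. All these notions depend on $\xi$ in a Borel and equivariant way.

\begin{lemma}\label{lemma:sector}
Let $x\in V$.
\begin{enumerate}
\item Antichains in $U(x)$ have at most $D$ elements, and $U(x)$ is a disjoint union of $D$ (possibly empty) chains.
\item If $P\subseteq\HH$ is a lower set containing $P(x)$ and $P\setminus P(x)$ is finite, then $P=P(y)$ for a unique $y\in Q(x,\xi)$.
\item Let $y\in Q(x,\xi)$ and $t\geq 1$. At most $(2t+1)^D$ vertices of $Q(x,\xi)$ lie within distance $t$ of $y$. A set of vertices of $Q(x,\xi)$ within distance $2t$ of $y$, and at pairwise distances greater than $t$, has at most $5^D$ elements.
\item The set $U(x)$ contains infinitely many deep hyperplanes. Above each deep hyperplane there are infinitely many deep hyperplanes.
\end{enumerate}
\end{lemma}
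\begin{proof}
(1) For $h,h'\in U(x)$, both $h^+\cap h'^+$ and $h^-\cap h'^-$ are nonempty. So $h$ and $h'$ are comparable or cross. The second assertion follows by Dilworth's theorem.

(2) Choose $h^+$ for $h\in P$ and $h^-$ for $h\notin P$. Two chosen positive half-spaces meet because $\xi$ is an orientation, and two chosen negative ones contain $x$. If $h\in P$ and $h^+\cap h'^-=\varnothing$, then $h'\leq h$, so $h'\in P$. We thus have an orientation, and it differs from $x$ on finitely many hyperplanes.

(3) For $z\in Q(x,\xi)$, the set $P(z)$ meets each chain from (1) in a finite initial segment. The lengths of these segments define an isometric embedding of $Q(x,\xi)$ into $\NN^D$ with the $\ell^1$-metric, as in \cite{BCGNW09}. This gives the first bound. For the second, compare the volumes in $\RR^D$ of the disjoint balls of radius $t/2$ about the given points with that of the ball of radius $5t/2$ about $y$.

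(4) Each $h\in U(x)$ has finitely many predecessors in $U(x)$, since they all separate $x$ from any given vertex of $h^+$. By (1), every infinite subset of $U(x)$ therefore contains an infinite increasing sequence, and the terms of such a sequence are deep. Apply this to $U(x)$ itself. For the last assertion, apply it to $\{h' \ | \ h'>h\}$, which lies in $U(x')$ for any $x'\in h^-$.
\end{proof}

By Lemma~\ref{lemma:sector}(2), each finite nonempty $A\subseteq V$ has a {\bf join} $\bigvee A$, namely the vertex with $P(\bigvee A)=\bigcup_{a\in A}P(a)$. Checking the two kinds of half-spaces containing $A$, we see that
\begin{equation}\label{eq:join}
a\in A\ \textrm{ and }\ a\leq z\leq\textstyle\bigvee A\quad\Longrightarrow\quad z\in\Conv(A).
\end{equation}

\begin{example}
Let $X$ be a product of two trees and let $\xi$ be a pair of ends. Then $Q(x,\xi)$ is a product of two rays, $U(x)$ consists of two infinite chains, and all hyperplanes are deep. In each factor, $\bigvee A$ is the first common vertex of the rays from the points of $A$ to the given end.
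\end{example}

\section{Bounded degree graphs on the boundary}\label{section:graphs}

In this section and the next, $G$ acts weakly acylindrically on $X$, with constants $R$ and $N$ for the metric $d$. Fix $o\in V$. Let $S\subseteq G$ be a finite symmetric set containing $1$, and let $F\subseteq V$ be a finite set containing $o$.

For $\xi\in\partial X$ we define a graph $\Gamma_\xi$ with vertex set $G$. Two distinct elements $g,g'$ with $g^{-1}g'\in S$ are adjacent if the vertex $w:=\bigvee(gF\cup g'F)$ satisfies the following two conditions:
\begin{itemize}
\item[(E1)] $P(w)$ contains at least $R$ deep hyperplanes of $U(go)\cap U(g'o)$.
\item[(E2)] For every deep hyperplane $h$ separating $go$ from $g'o$, the set $P(w)$ contains at least $R$ deep hyperplanes $h'>h$.
\end{itemize}
Left multiplication by $g\in G$ maps $\Gamma_\xi$ onto $\Gamma_{g\xi}$. We write $B_m(g,\xi)$ for the ball of radius $m$ about $g$ in $\Gamma_\xi$.

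Let $\GG=\GG(S,F)$ be the graph on $\partial X$ in which $\xi$ is joined to $s^{-1}\xi\neq\xi$ whenever $\{1,s\}$ is an edge of $\Gamma_\xi$. It is a Borel graph of degree less than $|S|$. By equivariance, its ball of radius $r$ about $\xi$ is
\begin{equation}\label{eq:ball}
\{g^{-1}\xi \ | \ g\in B_r(1,\xi)\}.
\end{equation}

\begin{lemma}\label{lemma:exhaust}
Let $(S_k)$ and $(F_k)$ be increasing sequences of sets as above, with unions $G$ and $V$. Then the graphs $\GG(S_k,F_k)$ increase, and their union generates the orbit equivalence relation on $\partial X$.
\end{lemma}
\begin{proof}
Enlarging $F$ enlarges $P(w)$, so the graphs increase. Let $\xi\in\partial X$ and $s\in G\setminus\{1\}$. Only finitely many hyperplanes separate $o$ from $so$. By Lemma~\ref{lemma:sector}(4), there is thus a finite set of hyperplanes whose inclusion in $P(w)$ ensures (E1) and (E2) for the pair $\{1,s\}$. For large $k$ we have $s\in S_k$, and $F_k$ meets $h^+$ for each $h$ in this finite set.
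\end{proof}

From now on, $S$ and $F$ are fixed. Conditions (E1) and (E2) concern single edges, but they have the following consequence for connected sets of any size.

\begin{lemma}\label{lemma:overshoot}
Let $A\subseteq G$ be a finite connected subset of $\Gamma_\xi$ with at least two elements. Then $\bigvee(Ao)\leq\bigvee(AF)$, and these vertices are at distance at least $R$.
\end{lemma}
\begin{proof}
The inequality holds since $o\in F$. We have to find $R$ hyperplanes $h'\in P(\bigvee(AF))$ with $Ao\subseteq h'^-$.

If no deep hyperplane separates two points of $Ao$, then (E1), applied to any edge within $A$, provides them.

Otherwise, let $h$ be maximal among the finitely many deep hyperplanes that separate two points of $Ao$. As $A$ is connected, $h$ separates $go$ from $g'o$ for some edge $\{g,g'\}$ within $A$. By (E2), there are $R$ deep hyperplanes $h'>h$ in $P(\bigvee(AF))$. For each of them, $h'^-$ contains $h^-$ and hence meets $Ao$. The maximality of $h$ then gives $Ao\subseteq h'^-$.
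\end{proof}

For $m\geq 0$, set
$$J_m(g,\xi):=\textstyle\bigvee\big(B_m(g,\xi)\,o\big).$$
We abbreviate this to $J_m(g)$ when $\xi$ is understood. Choose an integer $\lambda\geq 1$ with $d(o,so)\leq\lambda$ for all $s\in S$.

\begin{lemma}\label{lemma:interlace}
Let $m,r\geq 0$ and $g\in G$.
\begin{enumerate}
\item If $g'\in B_r(g,\xi)$, then $J_m(g')\leq J_{m+r}(g)$.
\item We have $d(J_m(g),J_{m+1}(g))\leq D\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the inclusion of balls. For (2), consider a chain $h_1<\dots<h_t$ in $P(J_{m+1}(g))\setminus P(J_m(g))$. There is $a\in B_{m+1}(g,\xi)$ with $h_t\in P(ao)$, and $a$ has a neighbour $a'\in B_m(g,\xi)$. All the $h_i$ separate $ao$ from $a'o$, so $t\leq\lambda$. Now use Lemma~\ref{lemma:sector}(1).
\end{proof}

Let $Z$ be the Borel set of those $\xi\in\partial X$ for which $1$ is not isolated in $\Gamma_\xi$. It is a union of components of $\GG$, and points outside $Z$ are isolated in $\GG$. Given an integer $M\geq 1$, define
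$$I(\xi):=\{z\in V \ | \ o\leq z\leq J_{8M}(1,\xi)\},\qquad \Omega:=\{(z,\xi) \ | \ \xi\in Z,\ z\in I(\xi)\}.$$
We also set
$$K:=\Conv(S^{8M}F)\qquad\textrm{and}\qquad b:=N(2R+1)^D|K|^2.$$
By \eqref{eq:join}, $I(\xi)\subseteq K$ for all $\xi$. The next lemma is the only place where the hypothesis on the action is used.

\begin{lemma}\label{lemma:count}
For each $(z,\xi)\in V\times\partial X$, there are at most $b$ elements $g\in G$ with $(gz,g\xi)\in\Omega$.
\end{lemma}
\begin{proof}
Consider first a pair $(z',\xi')\in\Omega$, and use the order defined by $\xi'$. Put $w:=\bigvee(B_{8M}(1,\xi')F)$. By Lemma~\ref{lemma:overshoot}, $z'\leq w$ and $d(z',w)\geq R$. Adding minimal elements of $P(w)\setminus P(z')$ one at a time, we find a vertex $u'$ with $z'\leq u'\leq w$ and $d(z',u')=R$. By \eqref{eq:join}, both $z'$ and $u'$ lie in $K$.

Hence, if $(gz,g\xi)\in\Omega$, there is $u\in Q(z,\xi)$ with $d(z,u)=R$ and $(gz,gu)\in K\times K$. There are at most $(2R+1)^D$ choices for $u$, by Lemma~\ref{lemma:sector}(3), and at most $|K|^2$ choices for $(gz,gu)$. Once these are made, at most $N$ possibilities remain for $g$.
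\end{proof}

The orbit relation of the diagonal action thus has finite classes on $\Omega$. So the quotient $Y$ of $\Omega$ by this relation is a standard Borel space. For $(z,\xi)\in G\Omega$, we denote by $[z,\xi]\in Y$ the point corresponding to its orbit.

\begin{prop}\label{prop:colour}
There is a $G$-invariant Borel map $\chi\co G\Omega\to\{0,\dots,n_M-1\}$ with the following properties.
\begin{enumerate}
\item If $\xi\in Z$, $z,z'\in I(\xi)$ and $\chi(z,\xi)=\chi(z',\xi)$, then $[z,\xi]=[z',\xi]$.
\item We have $n_M\leq 2^{2^{CM}}$, for a constant $C$ independent of $M$.
\end{enumerate}
\end{prop}
\begin{proof}
Join two distinct points of $Y$ if they can be written as $[z,\xi]$ and $[z',\xi]$ with $\xi\in Z$ and $z,z'\in I(\xi)$. By Lemma~\ref{lemma:count}, this Borel graph has degree at most $b|K|$. It therefore has a Borel proper colouring with $n_M:=b|K|+1$ colours, which we lift to $G\Omega$. This gives (1). The set $S^{8M}F$ has at most $|S|^{8M}|F|$ elements and diameter at most $16M\lambda+2\diam F$, so (2) follows from \eqref{eq:hull}.
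\end{proof}

\section{Hyperfiniteness on the Roller boundary}\label{section:proof}

We keep the notation of Section~\ref{section:graphs}. Our aim is the following statement.

\begin{prop}\label{prop:select}
Let $r\geq 1$ be an integer. For $M$ large enough, there is a Borel map $\pi\co Z\to Y$ whose fibres have at most $b$ elements, and which takes at most $20^D$ values on each ball of radius $r$ of $\GG$ in $Z$.
\end{prop}

We first fix the constants. Put
$$\rho:=2D\lambda r\qquad\textrm{and}\qquad\delta:=(2\rho+1)^D.$$
Let $T$ be the radius given by Lemma~\ref{lemma:local} for $\delta$ and $n=n_M$, and let $L:=(T+2)\rho$. The numbers $\rho$ and $\delta$ do not depend on $M$. By Proposition~\ref{prop:colour}(2), the first three iterates of $\varphi$ at $n_M$ are bounded by $2^{O(M)}$, $M^{O(1)}$ and $(\log M)^{O(1)}$ respectively. Hence $L\leq(\log M)^{O(1)}$, and we may choose $M$ so large that
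\begin{equation}\label{eq:M}
M>3rL^2.
\end{equation}
In particular, $M>r$.

\subsection{Windows}
We shall apply Lemma~\ref{lemma:local} inside an interval around $J_{4M}(g)$. If its endpoints were of the form $J_m(g)$, we would have no bound independent of $r$ on the number of ways in which the interval can look near its centre, as $g$ ranges over a ball of radius $r$. We therefore define the endpoints by summing weights along the order.

Fix $\xi\in Z$, and let $g$ lie in the component of $1$ in $\Gamma_\xi$. For $h\in\HH$, let
$$t_g(h):=\min\{m\geq 0 \ | \ h\in P(J_m(g))\}\in\NN\cup\{\infty\}.$$
This is a non-decreasing function of $h$.

Let $\alpha,\beta\co[0,\infty]\to[0,1]$ be the following continuous functions. The function $\alpha$ equals $1$ on $[0,M]$, equals $0$ on $[2M,\infty]$, and is affine in between. The function $\beta$ equals $0$ on $[0,6M]$, equals $1$ on $[7M,\infty]$, and is affine in between. Define
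$$A_g(h):=\sum_{h'\geq h}\alpha(t_g(h'))\qquad\textrm{and}\qquad A'_g(h):=\sum_{h'\leq h}\beta(t_g(h')).$$
The set $\{h \ | \ A_g(h)\geq 1\}$ is a lower set lying between $P(J_M(g))$ and $P(J_{2M}(g))$. Likewise, $\{h \ | \ A'_g(h)<1\}$ is a lower set lying between $P(J_{6M}(g))$ and $P(J_{7M}(g))$. By Lemma~\ref{lemma:sector}(2), these sets are $P(p_g)$ and $P(q_g)$ for vertices $p_g,q_g$ satisfying
$$J_M(g)\leq p_g\leq J_{2M}(g)\qquad\textrm{and}\qquad J_{6M}(g)\leq q_g\leq J_{7M}(g).$$
The {\bf window} of $g$ and its {\bf centre} are
$$\WW_g:=\{z\in V \ | \ p_g\leq z\leq q_g\}\qquad\textrm{and}\qquad c_g:=J_{4M}(g)\in\WW_g.$$

Write $c:=c_1$, and let $g\in B_r(1,\xi)$. Lemma~\ref{lemma:interlace} gives
\begin{equation}\label{eq:position}
o\leq p_g\leq J_{2M}(g)\leq c\leq J_{6M}(g)\leq q_g\leq J_{8M}(1).
\end{equation}
In particular, $\WW_g\subseteq I(\xi)$. Since $c$ and $c_g$ both lie between $J_{4M-r}(1)$ and $J_{4M+r}(1)$, the same lemma gives
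\begin{equation}\label{eq:centres}
d(c,c_g)\leq\rho.
\end{equation}
It also shows that $t_g(h)$ and $t_1(h)$ are either both infinite or differ by at most $r$.

\begin{lemma}\label{lemma:windows}
As $g$ ranges over $B_r(1,\xi)$, the set $\{z\in\WW_g \ | \ d(z,c)\leq L\}$ takes at most $4^D$ values.
\end{lemma}
\begin{proof}
Let $\HH^-$ be the set of $h\in P(c)\cap U(o)$ for which at most $L$ elements $h'\in P(c)$ satisfy $h'\geq h$. Let $\HH^+$ be the set of $h\in U(c)$ for which at most $L$ elements $h'\in U(c)$ satisfy $h'\leq h$.

If $z\geq o$ and $d(z,c)\leq L$, then
$$P(c)\setminus P(z)\subseteq\HH^-\qquad\textrm{and}\qquad P(z)\setminus P(c)\subseteq\HH^+,$$
because $P(z)$ is a lower set. By \eqref{eq:position}, such a vertex $z$ belongs to $\WW_g$ if and only if $P(c)\setminus P(z)$ is disjoint from $P(p_g)$ and $P(z)\setminus P(c)$ is contained in $P(q_g)$. Moreover, all vertices of $\WW_g$ are $\geq o$. It thus suffices to show that each of $P(p_g)\cap\HH^-$ and $P(q_g)\cap\HH^+$ takes at most $2^D$ values.

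Let $h\in\HH^-$. A nonzero term of $A_g(h)$ comes from some $h'\geq h$ in $P(J_{2M}(g))\subseteq P(c)$. So all the sums $A_g(h)$ are supported on one set of at most $L$ hyperplanes. As $\alpha$ is $1/M$-Lipschitz, we obtain
$$|A_g(h)-A_1(h)|\leq\varepsilon:=rL/M.$$

Call $h\in\HH^-$ \emph{unstable} if it belongs to $P(p_g)$ for some but not all $g\in B_r(1,\xi)$. In that case $|A_1(h)-1|\leq\varepsilon$. Suppose that $h<h'$ are both unstable. The sum $A_1(h)$ contains all terms of $A_1(h')$, as well as the term $\alpha(t_1(h))$. The latter is the largest of the at most $L$ nonzero terms of $A_1(h)$. Therefore
$$2\varepsilon\geq A_1(h)-A_1(h')\geq\alpha(t_1(h))\geq\frac{A_1(h)}{L}\geq\frac{1-\varepsilon}{L}.$$
This gives $3\varepsilon L\geq 1$, contradicting \eqref{eq:M}. The unstable hyperplanes thus form an antichain in $U(o)$. By Lemma~\ref{lemma:sector}(1) there are at most $D$ of them, so $P(p_g)\cap\HH^-$ takes at most $2^D$ values.

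Now let $h\in\HH^+$. A nonzero term of $A'_g(h)$ comes from some $h'\leq h$ in $U(J_{6M}(g))\subseteq U(c)$, so again $|A'_g(h)-A'_1(h)|\leq\varepsilon$. The largest term of $A'_1(h)$ is $\beta(t_1(h))$. The preceding argument, with the order reversed, shows that the elements of $\HH^+$ whose membership in $P(q_g)$ depends on $g$ form an antichain in $U(c)$. Hence $P(q_g)\cap\HH^+$ also takes at most $2^D$ values.
\end{proof}

\subsection{Selecting a vertex}

\begin{proof}[Proof of Proposition~\ref{prop:select}]
Let $\xi\in Z$ and let $g$ lie in the component of $1$ in $\Gamma_\xi$. Colour each $z\in\WW_g$ by $\chi(z,\xi)$; this is defined because $(g^{-1}z,g^{-1}\xi)\in\Omega$. Join two vertices of $\WW_g$ if they are at distance at most $\rho$ and have different colours. The resulting finite graph is properly coloured, and has degree at most $\delta$ by Lemma~\ref{lemma:sector}(3).

Let $\MM_g(\xi)$ be the maximal independent set that Lemma~\ref{lemma:local} assigns to this graph. As $\chi$ is $G$-invariant, the construction is equivariant:
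$$\MM_g(\xi)=g\,\MM_1(g^{-1}\xi).$$
By maximality, $\MM_1(\xi)$ contains a vertex within distance $\rho$ of $c=J_{4M}(1,\xi)$. Let $z(\xi)$ be the first such vertex in a fixed enumeration of $V$, and set
$$\pi(\xi):=[z(\xi),\xi].$$
Each step above involves only countably many Borel conditions on $\xi$, so $\pi$ is Borel. If $\pi(\xi')=\pi(\xi)$, then $\xi'=g\xi$ for some $g$ with $(gz(\xi),g\xi)\in\Omega$. By Lemma~\ref{lemma:count}, the fibres of $\pi$ have at most $b$ elements.

It remains to count the values of $\pi$ on the ball \eqref{eq:ball}. For $g\in B_r(1,\xi)$, put $z_g:=g\,z(g^{-1}\xi)$. Then
$$\pi(g^{-1}\xi)=[z_g,\xi],\qquad z_g\in\MM_g(\xi),\qquad d(z_g,c_g)\leq\rho.$$
By \eqref{eq:centres}, $z_g$ belongs to
$$\MM'_g:=\{z\in\MM_g(\xi) \ | \ d(z,c)\leq 2\rho\}.$$

In the coloured graph on $\WW_g$, the ball of radius $T$ about a vertex within distance $2\rho$ of $c$ lies in $\{z\in\WW_g \ | \ d(z,c)\leq L\}$. The colours and the adjacency rule do not depend on $g$. By Lemmas~\ref{lemma:local} and~\ref{lemma:windows}, the set $\MM'_g$ therefore takes at most $4^D$ values.

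Two vertices of $\MM'_g$ with different colours are at distance greater than $\rho$. By Lemma~\ref{lemma:sector}(3), at most $5^D$ colours occur on $\MM'_g$. Since $\MM'_g\subseteq I(\xi)$, Proposition~\ref{prop:colour}(1) shows that $[z,\xi]$ takes at most $5^D$ values for $z\in\MM'_g$. Altogether, $\pi(g^{-1}\xi)$ takes at most $4^D\cdot 5^D=20^D$ values.
\end{proof}

The argument does not require the action on $\partial X$ to be free. Vertices of a window that are identified by the stabiliser of $\xi$ have the same colour, and they give the same value of $\pi$.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:asdim}]
Let $r\geq 1$, and let $\pi$ be given by Proposition~\ref{prop:select}. Consider the equivalence relation on $\partial X$ generated by the pairs of points of $Z$ that have the same image under $\pi$ and are at distance at most $2r$ in $\GG$. It is Borel. Its classes have at most $b$ elements, and hence diameter at most $2rb$.

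Two points of a ball of radius $r$ with the same image under $\pi$ are equivalent, and points outside $Z$ are isolated. So each ball of radius $r$ meets at most $20^D$ classes. Thus $\GG(S,F)$ has Borel asymptotic dimension less than $20^D$, for all $S$ and $F$. Lemma~\ref{lemma:exhaust} now gives Theorem~\ref{thm:asdim}, and Theorem~\ref{thm:union} gives Theorem~\ref{thm:main}.
\end{proof}

Corollary~\ref{cor:trees} is a special case of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:buildings}(1)]
The Davis realisation $X$ of a right-angled building $\Delta$ is a finite-dimensional CAT(0) cube complex whose vertices are the spherical residues (see \cite[Chapter~18]{Dav08}). Each hyperplane is dual to an edge joining a chamber $C$ to one of its panels $\sigma$. A chamber $C'$ lies on the same side of this hyperplane as $C$ if and only if $\proj_\sigma(C')=C$, as one sees in an apartment containing $C$ and $C'$.

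A point of $\mathcal{C}_1(\Delta)$ is a pointwise limit of maps $\sigma\mapsto\proj_\sigma(C')$. It therefore defines an orientation of $X$, from which it can be recovered. This gives a continuous equivariant injection $\mathcal{C}_1(\Delta)\to\overline{X}$. The orbit relation on $\overline{X}=V\sqcup\partial X$ is hyperfinite, by Theorem~\ref{thm:main} and the countability of $V$. The result follows.
\end{proof}

\appendix
\section{Hyperbolic buildings}

In negative curvature, sectors can be replaced by rays. As in \cite{HSS20,MS20}, we find a hyperfinite subrelation of finite index. Here it is the tail relation of a single function, which lets us dispense with local finiteness.

\begin{theorem}\label{thm:negative}
Let $X$ be a piecewise hyperbolic CAT($-1$) simplicial complex with finitely many isometry types of simplices. If $G$ acts weakly acylindrically on $X$ by simplicial isometries, then its action on the Gromov boundary $\partial_\infty X$ is hyperfinite.
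\end{theorem}
\begin{proof}
We use the CAT($-1$) metric $d$, and let $R,N$ be constants of weak acylindricity for it. Let $V$ be the vertex set, let $n$ bound the number of vertices of a simplex, and let $C$ bound the diameters of simplices.

Call a vertex \emph{heavy} at $p\in X$ if its barycentric coordinate at $p$ is at least $1/n$. Each point has between $1$ and $n$ heavy vertices. Since there are finitely many shapes, there are constants $\varepsilon,a>0$ with the following properties (see \cite[Chapter~I.7]{BH99}). A vertex heavy at $p$ belongs to the support of every point within distance $\varepsilon$ of $p$. The supports of the points of a geodesic of length $t$ contain at most $a(t+1)$ vertices in total.

Write $x^\eta_t$ for the point at distance $t$ from $x$ on the ray $[x,\eta)$. By hyperbolicity, there is a constant $\kappa$ such that
$$d(x^\eta_t,\gamma)\leq\max\{d(x,\gamma)-t,0\}+\kappa$$
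for every ray $\gamma$ towards $\eta$. Asymptotic rays in a CAT($-1$) space approach each other at a uniform rate. We may thus fix $\tau\geq R+C+\kappa+1$ such that $d(x,\gamma)\leq\kappa+C$ implies $d(x^\eta_\tau,\gamma)\leq\varepsilon$. Call $u$ an \emph{$\eta$-successor} of the vertex $v$ if $u$ is heavy at $v^\eta_\tau$. In that case $d(v,u)\geq R$.

For $v,u\in V$, consider the Borel set of pairs $(v,\eta)$ such that $u$ is an $\eta$-successor of $v$. If $(v,\eta)$ and $g(v,\eta)$ both lie in it, then $g$ fixes $v$ and $g^{-1}u$ is an $\eta$-successor of $v$. So this set meets each $G$-orbit in at most $nN$ points. Countably many such sets cover $V\times\partial_\infty X$. Hence the action on this space is smooth, and $Y':=(V\times\partial_\infty X)/G$ is a standard Borel space.

Choose a Borel map $f\co Y'\to Y'$ that sends each $[v,\eta]$ to $[u,\eta]$ for some $\eta$-successor $u$ of $v$. It is countable-to-one, so the equivalence relation $E_f$ that it generates is hyperfinite (\cite[Corollary~8.2]{DJK94}). Let $E\supseteq E_f$ be the relation on $Y'$ given by $[v,\eta]\mathrel{E}[v',\eta']$ if $G\eta=G\eta'$. The orbit relation on $\partial_\infty X$ Borel reduces to $E$. By \S\ref{subsection:borel}, it suffices to show that each $E$-class contains finitely many $E_f$-classes.

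Fix $\eta$ and a ray $\gamma$ towards $\eta$. Each $v_0\in V$ starts a sequence $(v_i)$ of successive $\eta$-successors with $[v_i,\eta]=f^i[v_0,\eta]$. At each step the Busemann function of $\eta$ drops by at least $\tau-C\geq 1$, so the $v_i$ are distinct. We also have
$$d(v_i,v_{i+1})\leq\tau+C\qquad\textrm{and}\qquad d(v_{i+1},\gamma)\leq\max\{d(v_i,\gamma)-1,\ \kappa+C\}.$$
By the choice of $\tau$ and $\varepsilon$, for all large $i$ the vertex $v_i$ belongs to the support of a point $\gamma(t)$ with $t\leq(\tau+C)i+O(1)$.

Sequences starting in different $E_f$-classes are disjoint. If there are $m$ of them, counting their first $j$ terms gives $mj\leq a(\tau+C)j+O(1)$. Letting $j\to\infty$, we obtain $m\leq a(\tau+C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buildings}(2)]
By \S\ref{subsection:borel}, we may replace $G$ by its finite index subgroup of type-preserving elements. The Davis realisation of a hyperbolic building carries an invariant piecewise hyperbolic CAT($-1$) metric with finitely many shapes (\cite[\S 18.3]{Dav08}). This metric is quasi-isometric to the usual one, so Theorem~\ref{thm:negative} applies.
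\end{proof}

\end{document}
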